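# Exact expressions and sharp bounds for the enhancement factors of tracer solvent and tracer solute diffusion in dilute FCC alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master equation of the five-frequency model is used to obtain the tracer solvent and tracer solute enhancement factors, $b_{A^*}$ and $b_{B^*}$, without any closure approximation. Each factor is expressed through the minimum of a functional of a three-body field, and through the maximum of a dual functional. For the solvent we derive upper and lower bounds in closed form. We also prove that $b_{A^*}$ lies between two linear functions of the ratio of solute and solvent diffusivities, and that the best possible slope of the lower one is four times the divacancy correlation factor. For the solute we obtain a closed formula that is always an upper bound and becomes exact for slow solutes. The existing master-equation formulas for both factors are shown to diverge in limits where the exact factors stay finite. With equilibrium vacancies, neither factor depends separately on the vacancy–solute binding energy. The results are applied to several Cu-based and Ag-based alloys.

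## I. INTRODUCTION

The enhancement factors of a dilute alloy $AB$ with solute fraction $c$ are defined by $D_{p^*}(c)=D^0_{p^*}(1+b_{p^*}c+\dots)$, $p=A,B$. They have been calculated by two kinds of methods: random-walk theories [2–5] and the master equation approach [1,6]. In the notation of Sec. II, the formula of Nastar [6], which is used in first-principles work [7], reads

$$b_N=4x_1+14x_4-18-\frac4{11}\Big[2x_1-3x_4+\frac{2(8x_1-17x_4)^2}{9(2x_1+9x_2+7x_4)}\Big].\tag{1}$$

Vaks, Stroev, Pankratov and Zhuravlev [1] found instead $b_{A^*}=b_N-2/9+b_{vB}$, where $b_{vB}$ is a vacancy–solute binding term, and they also calculated $b_{B^*}$. Later papers [8] extended their method to concentrated alloys and to the second-shell-jump approximation.

These calculations truncate the correlations between tracer, solute and vacancy, and their errors are unknown. Barbe and Nastar [9] pointed out that pairwise effective fields are insufficient at high frequency ratios. Trinkle [10] showed that such methods can be viewed as trial solutions of a minimum principle, and three-body clusters can now be treated numerically up to a cutoff [11]. We know of no proved lower bound for either factor, and of no exact limiting law like Eq. (25) below.

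In this work we treat the three-body problem without truncation. The tools are known: the minimum principle for diffusivity [10,12] and Thomson's principle for networks [13]. Concentration expansions for related particle systems were studied in [14]. Our new results are the exact expressions (6) and (8), the bounds (16), the sharp inequality (25), and the solute formulas (27) and (28).

Section II describes the model, and Sec. III gives the exact expressions. Sections IV and V treat the solvent and the solute. Section VI deals with real alloys, and Sec. VII contains the conclusions.

## II. GENERAL EQUATIONS FOR TRACER DIFFUSION

We use the model of Ref. [1]. Lengths are measured in units of half the lattice constant $a_0$. The set of twelve nearest-neighbor vectors is $Z$, and $n(r)$ equals 1 on $Z$ and 0 elsewhere. The crystal is a periodic cube of $N$ sites.

To leading order in the vacancy activity there is one vacancy, from which all positions are counted. When it exchanges with the atom at $e\in Z$, a position $r$ becomes $T_er=r-e$ for $r\ne e$, while $T_ee=-e$. Four sites neighbor both ends of the bond $(0,e)$ and are called $\Delta$-sites. Fourteen neighbor exactly one end and are called $u$-sites. The rest are called remote.

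Let $S$ be the set of solute positions, $n_\Delta$ of them on $\Delta$-sites and $n_u$ on $u$-sites. The equilibrium probability of this configuration times the rate of the jump $e$ is [1]

$$\gamma_{Av}e^{\beta\lambda_v}\frac{\zeta^{|S|}}{\Xi}\,k_e(S),\qquad k_e(S)=e^{-\beta H(S\setminus e)}\,x_4^{n_u}\times\begin{cases}x_1^{n_\Delta},&e\notin S,\\ x_2\,y_1^{n_\Delta},&e\in S.\end{cases}\tag{2}$$

Here $\beta=1/T$, $\gamma_{Av}$ is the host activation frequency, $\lambda_v=\mu_v-\mu_A$ and $\zeta=e^{\beta(\mu_B-\mu_A)}$. The energy $H$ is a sum of finite-range solute–solute interactions $v^{BB}$, and $\Xi(\zeta)$ is the partition function of the vacancy-free crystal. In terms of the usual five frequencies,

$$x_1=\frac{w_1w_4}{w_0w_3},\qquad x_2=\frac{w_2w_4}{w_0w_3},\qquad x_4=\frac{w_4}{w_0}.$$

The factor $y_1$ is the analogue of $x_1$ for a jumping solute. All four parameters are positive, and we write $\delta_i=x_i-1$. The weight $k$ is the same for a jump and its reverse. For equilibrium vacancies $\mu_v=0$, so $\gamma_{Av}e^{\beta\lambda_v}=\omega_A^0\,\Xi^{1/N}$, where $\omega_A^0$ is the exchange frequency in the pure host.

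Let the tracer be at $r$. Its displacement in a jump is $d=-e$ if $r=e$, and $d=0$ otherwise. For a reversible Markov chain, $6D$ is the minimum of the equilibrium rate of accumulation of $|d+\nabla\Phi|^2$, where $\nabla\Phi$ is the change in a jump of an arbitrary vector function of the state [10,12]. Hence

$$D_{p^*}=a_0^2\omega_A^0\,\Xi^{1/N-1}\frac{\zeta_p}{c_p}\sum_\ell\zeta^\ell E_\ell,\qquad E_\ell=\min_\Phi\frac1{24}\sum k\,|d+\nabla\Phi|^2 .\tag{3}$$

Here $\zeta_A=1$, $\zeta_B=\zeta$, and $c_p$ is the site fraction of species $p$. The last sum runs over $e$, $r$ and all placements of $\ell$ untagged solutes.

## III. EXACT EXPRESSIONS FOR THE ENHANCEMENT FACTORS

### A. Term linear in concentration

For $\ell=0$ denote the weight by $k^0_e(r)$ and the minimizer by $\phi(r)$. Then

$$g_e(r)=d+\nabla\phi,\qquad \sum_ek^0_e(r)\,g_e(r)=0.\tag{4}$$

For $\ell=1$ let the untagged solute be at $s$, and put $R=r-s$. We distinguish tracer jumps ($r=e$), solute jumps ($s=e$) and host jumps. We use the notation

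$$[X]=\frac1{24}\sum_{e,r,s}X .$$

For quantities with cubic symmetry this equals $\frac12\sum_{r,s}X$ at fixed $e=(1,1,0)$.

Put $\Phi=\phi(r)+\psi(r,s)$. By (4), $[k^0g\cdot\nabla\psi]=0$. Therefore $E_1=(N-2)E_0+\min\mathcal F$, where

$$\mathcal F(\psi)=\big[(k-k^0)(|g|^2+2g\cdot\nabla\psi)+k|\nabla\psi|^2\big].\tag{5}$$

Let $f^{BB}=e^{-\beta v^{BB}}-1$ and $b_{BB}=-\sum_Rf^{BB}(R)$. To first order in $c$,

$$\Xi=1+Nc,\qquad 1/c_A=1+c,\qquad \zeta/c=1+c(1+b_{BB}).$$

On substitution in (3) the terms proportional to $N$ cancel, and we obtain

$$\boxed{\,b_{A^*}=\frac{\min\mathcal F}{E_0},\qquad b_{B^*}=b_{BB}+\frac{\min\mathcal F}{E_0}\,}\tag{6}$$

Each formula uses the weights for its own tracer.

### B. Infinite crystal and dual expression

Host jumps conserve $R$. The states with a given $R$, called a sector, form an FCC lattice of vacancy positions with two sites removed. Give each removed site the value of $\psi$ at one of its neighbors. This increases the sum of squared differences by at most a fixed factor.

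On the complete lattice we use a standard consequence of the convergence of $\int d^3q/q^2$. A function with a finite sum of squared differences is a constant plus a limit of finitely supported functions. At any site, the square of the second part is at most a fixed multiple of that sum.

At most 24 states of a sector allow a tracer or solute jump. Thus every $\psi$ with finite $[|\nabla\psi|^2]$ splits as

$$\psi=h(R)+\chi(r,s),\qquad [|\nabla\chi|^2]\le C\,[|\nabla\psi|^2]_{\rm host}.\tag{7}$$

Here and below, $C$ denotes various constants. Applying the same fact to $h$ on the lattice of $R$, we see that $\psi$ can be approximated by test functions, in which both $h$ and $\chi$ have finite support.

It follows that (6) has a limit as $N\to\infty$, given by the same formulas on the infinite lattice. Test functions fit into every large cell, which gives one inequality. The gradients of the finite-$N$ minimizers are bounded in square norm, and any weak limit of them is a gradient, which gives the other. The same argument for $E_0$ shows that $g$ converges in norm, as both steps require.

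Now call $j_e(r,s)$ a current if it changes sign when the jump is reversed and $\sum_ej_e=0$. For finitely supported currents $[j\cdot\nabla\psi]=0$. Insert the inequality $k|G|^2\ge2J\cdot G-|J|^2/k$ in (5), with $G=g+\nabla\psi$ and $J=k^0g+j$. This gives

$$\min\mathcal F=\sup_j\Big[\Big(1-\frac{k^0}{k}\Big)\big(k^0|g|^2+2g\cdot j\big)-\frac{|j|^2}{k}\Big].\tag{8}$$

Equality holds because, for the minimizer, $j=kG-k^0g$ is orthogonal to all square-summable gradients and so is a limit of finite sums of closed loops. Thus finite trial spaces in (5) and (8) enclose each factor from both sides to any accuracy.

### C. Remainder of the expansion

For $v^{BB}=0$ we can also show that the limits $c\to0$ and $N\to\infty$ commute. In this case the weights in (3) describe independent occupations $\xi_s$ of mean $c$. Take the optimal $\psi$ and $j$ for the given $N$, and set

$$G=g+\sum_s(\xi_s-c)\nabla\psi,\qquad J=k^0g+\sum_s(\xi_s-c)\,j .$$

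Since $T_e$ only permutes sites, $G$ has the form $d+\nabla\Phi$ and $J$ is a current. Completing the square shows that $D_{p^*}/a_0^2\omega_A^0$ lies between $I_1-I_2$ and $I_1$, where

$$I_1=\tfrac1{24}\sum_{e,r}\langle k|G|^2\rangle,\qquad I_2=\tfrac1{24}\sum_{e,r}\langle|J-kG|^2/k\rangle .$$

Each $k$ depends on at most 19 occupations. Hence $I_1$ and $I_2$ are polynomials in $c$ of bounded degree. Their coefficients are at most $C(E_0+[|\nabla\psi|^2+|j|^2])$, which is bounded in $N$.

The first polynomial begins with $E_0+c\min\mathcal F$. The second begins with $c^2$, because at $c=0$ we have $J=kG$ in all configurations with at most one untagged solute. Therefore

$$|D_{p^*}(c)/D^0_{p^*}-1-b_{p^*}c|\le Cc^2,\tag{9}$$

with $C$ independent of $N$ and $b_{p^*}$ given by (6) for the same $N$.

### D. Pair fields of unlimited range

Theories with pairwise effective interactions keep only $h(R)$ in (7). The optimal $h$ has cubic symmetry, so $h(a)=-\eta a$ for $a\in Z$. Put $\gamma(s)=h(s-e)-h(s)$. Then $\nabla h$ equals $\gamma(s)$ for tracer jumps, $-\gamma(r)$ for solute jumps, and zero for host jumps. On $\Delta$-sites $\gamma=\eta e$.

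Minimization over the values of $h$ outside $Z$ gives

$$\min\Big\{x\sum_u|\gamma|^2+\sum_{\rm remote}|\gamma|^2-2t\sum_ue\cdot\gamma\Big\}=4x(7-\rho)\eta^2+8t(3-\rho)\eta-\frac{4\rho t^2}{x}.\tag{10}$$

Here $\rho=\rho(x)=7(1-F(x))$. The case $t=0$ defines $F$, the exact escape function of Manning [15].

To obtain general $t$, let $u_0$ be the seven $u$-sites in $Z$, and let $L=-\sum_{s\in u_0}s\cdot h(s-e)$. The first two sums in (10) equal $28x\eta^2-4x\eta L$ plus a quadratic form in the outer values. The mirror symmetry exchanging $s$ and $-e$ gives $\sum_ue\cdot\gamma=2L-12\eta$. So $t$ only replaces $\eta$ by $\eta+t/x$ in the coefficient of $L$, and (10) follows.

Define $\sigma=7x_4F(x_4)$ and $K_x=2x_1+\sigma$. For the solute tracer, (10) gives $E_0=\min_\alpha\{x_2(1-2\alpha)^2+2K_x\alpha^2\}$. This yields the familiar results

$$E_0=x_2f_B,\quad f_B=\frac{K_x}{2x_2+K_x},\quad \phi|_Z=-\alpha r,\quad \alpha=\frac{1-f_B}2,\quad g(e)=-f_Be.\tag{11}$$

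Since $\phi$ is optimal outside $Z$, we also have

$$\sum_{r\ne e}k^0g\cdot\gamma=4K_x\alpha\eta=4E_0\eta.\tag{12}$$

For the solvent tracer we put all $x_i=1$ in (11) and (12), so that $E_0=f_0=0.781451$.

## IV. ENHANCEMENT OF TRACER SOLVENT DIFFUSION

### A. Bounds in closed form

Here $k^0=1$. The weight $k$ is $x_2$ for $s=e$, $x_1$ for $s\in\Delta$, $x_4$ for $s\in u$, and 1 otherwise.

The solution of (4) is

$$\phi(r)=-\frac{1-\alpha}{12}\sum_{a\in Z}a\,P(r-a),$$

where $P$ is the Green function of the FCC random walk. This vector is parallel to $r$, because its Fourier transform is a gradient. The values of $P$ that we need are [16]:

| 000 | 110 | 200 | 211 | 220 | 310 | 222 | 321 | 330 |
|---|---|---|---|---|---|---|---|---|
| 1.344661 | 0.344661 | 0.229936 | 0.195467 | 0.170889 | 0.149680 | 0.138363 | 0.127953 | 0.112971 |

They give $\phi=-\alpha_nr$ in shells $n=1,\dots,4$, with

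$$\alpha_1=0.109274,\quad\alpha_2=0.028946,\quad\alpha_3=0.019484,\quad\alpha_4=0.013610.$$

For $r\in Z$ with $r-e$ in shell $n$ we have $g(r)=\alpha_1r-\alpha_n(r-e)$. Also $g(e-r)=g(r)$. The set $u_0$ contains 2, 4 and 1 sites with $n=2$, 3 and 4. Hence

$$\begin{gathered}\sum_\Delta|g|^2=0.095527,\qquad\sum_u|g|^2=0.192334,\qquad\sum_{r\ne e}|g|^2=2f_0(1-f_0),\\ \sum_\Delta e\cdot g=8\alpha_1,\qquad\sum_ue\cdot g=12-16f_0 .\end{gathered}\tag{13}$$

Excluding the terms with $r=s$, we find $\mathcal F(0)/f_0=\sum p_i\delta_i$, where

$$\begin{gathered}p_1=4-\frac{0.095527}{2f_0}=3.93888,\qquad p_2=1-f_0,\\ p_4=14-\frac{0.192334}{2f_0}=13.87694.\end{gathered}\tag{14}$$

For the upper bound we combine one pair field and two three-body fields:

$$\psi_1=\phi(R),\qquad\psi_2=-r\,n(r)n(R)\{1-n(s)\},\qquad\psi_3=-(r+R)\,n(r)n(R)n(s).$$

The gradient of $\psi_1$ is given in Sec. III D, with $\gamma=g$. The other two gradients vanish on solute jumps, and their nonzero values are listed in Table I.

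**TABLE I.** Gradients at $e=(1,1,0)$. Host jumps contribute only if $r-s\in Z$. The counts include images under $(r,s)\to(e-r,e-s)$.

| Jump | $k$ | Count | $\nabla\psi_2$ | $\nabla\psi_3$ |
|---|---|---|---|---|
| tracer, $s\in\Delta$ | $x_1$ | 4 | 0 | $3e$ |
| tracer, $s\in u$ | $x_4$ | 14 | $e$ | 0 |
| host, $s\in\Delta$, $r\in\Delta$ | $x_1$ | 4 | 0 | $e$ |
| host, $s\in\Delta$, $r\in u_0$ | $x_1$ | 16 | 0 | $2r-s$ |
| host, $s\in u_0$, $r\in\Delta$ | $x_4$ | 16 | $e-r$ | $2r-s$ |
| host, $s\in u_0$, $r\in u_0$ | $x_4$ | 40 | 0 | $2r-s$ |
| host, $s\in u_0$, $e-r\in u_0$ | $x_4$ | 4 | $e-r$ | 0 |
| host, $s$ remote, $r\in\Delta\cup u$ | 1 | 114 | length $\sqrt2$ | 0 |

Define $m_i=\sum_{r,s}(k-1)\,g\cdot\nabla\psi_i$ and $a_{ij}=\sum_{r,s}k\,\nabla\psi_i\cdot\nabla\psi_j$. The third and fourth rows contribute

$$m_0=56\alpha_1-32\alpha_2-48\alpha_3=4.25786$$

to $\sum g\cdot\nabla\psi_3$. The total of this sum vanishes by (4), which fixes the contribution of the $x_4$ rows. We obtain

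$$\begin{aligned}
m_1&=-8f_0\alpha_1\delta_1-2f_0(1-f_0)\delta_2+f_0(16f_0-12)\delta_4,\\
m_2&=-(28f_0-24\alpha_1+8\alpha_2)\,\delta_4=-19.4896\,\delta_4,\\
m_3&=-(24f_0-m_0)(x_1-x_4)=-14.4970\,(x_1-x_4),\\
a_{11}&=2f_0(1-f_0)(1+x_2)+0.095527\,\delta_1+0.192334\,\delta_4,\\
a_{22}&=228+68x_4,\qquad a_{33}=176x_1+336x_4,\\
a_{12}&=(12-16f_0)x_4,\qquad a_{13}=24\alpha_1x_1,\qquad a_{23}=-8x_4 .
\end{aligned}\tag{15}$$

Minimizing (5) over the three amplitudes, and taking $j=0$ in (8), we get for all frequencies

$$\boxed{\;\sum_ip_i\Big(1-\frac1{x_i}\Big)\;\le\;b_{A^*}\;\le\;b_+=\sum_ip_i\delta_i-\frac{m^{\mathsf T}a^{-1}m}{2f_0}\;}\tag{16}$$

The two sides agree to first order in $\delta_i$. Thus the $p_i$ are the exact derivatives of $b_{A^*}$ at the pure crystal.

For comparison, consider an arbitrary pair field. By (12),

$$2\mathcal F(h)-2\mathcal F(0)=\sum_{s\ne e}\{(k+x_2)|\gamma|^2-2f_0(k-1)\,e\cdot\gamma\}-8f_0\delta_2\eta .$$

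Apply (10) with $x=(x_4+x_2)/(1+x_2)$ and $t=f_0\delta_4/(1+x_2)$, write $\hat\rho=\rho(x)$, and minimize over $\eta$. The best value obtainable with pair fields of any range is

$$b_{\rm pair}=\sum_ip_i\delta_i-2f_0\Big\{\frac{(2x_1+x_2-3x_4+\hat\rho\delta_4)^2}{2(x_1+x_2)+(7-\hat\rho)(x_4+x_2)}+\frac{\hat\rho\,\delta_4^2}{x_4+x_2}\Big\}.\tag{17}$$

### B. Relation to the solute diffusivity

In this subsection $C$ is independent of the $x_i$. The diffusivity ratio is $R_D=D^0_{B^*}/D^0_{A^*}=x_2f_B/f_0$.

Without the remote sum, the minimum in (10) at $t=0$ is $8x\eta^2$, attained at $h=-\eta r/2$ in shells 2–4. Continuing this $h$ by zero gives an upper estimate, so $2x_4\le\sigma\le2x_4+C$. By (11),

$$0\le f_0R_D-\Lambda\le C,\qquad \frac1\Lambda=\frac1{x_2}+\frac1{x_1+x_4}.\tag{18}$$

Let $[\;]_i$ denote the sum over jumps of type $x_i$, and $[\;]_0$ the sum over the remaining jumps. Then

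$$\mathcal F=\mathcal F_0+\sum_ix_i\mathcal E_i,\qquad\mathcal E_i=[|g+\nabla\psi|^2]_i,\tag{19}$$

where $\mathcal F_0$ does not contain the $x_i$. The limit of $b_{A^*}$ as all $x_i\to0$ is $b_0=\inf\mathcal F_0/f_0$.

*(i) The constant $b_0$ is finite.* For test functions $[g\cdot\nabla\psi]=0$, so $\mathcal F_0$ depends only on the gradients on jumps of type 0. These jumps do not involve states with $s\in Z$, and they do not join a sector with $R\in Z$ to another sector. We may therefore refill $\psi$ on those states, and $h$ on $Z$, from neighboring values as in Sec. III B. Then $[|\nabla\psi|^2]\le C[|\nabla\psi|^2]_0$, and the Cauchy inequality shows that $\mathcal F_0$ is bounded below.

*(ii) Upper estimate.* The choice $\psi=\psi_1$ gives $\mathcal E_2=0$, so $b_{A^*}\le C(1+x_1+x_4)$.

Next let $Z_4$ be the union of the first four shells. For $s\in Z_4$ take $\phi+\psi=-R$ if $R\in Z_4$, and $\phi+\psi=0$ if not. For other $s$ take $\psi=0$. This $\psi$ is square summable, since $\phi=O(r^{-2})$.

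In a jump of type $x_1$ or $x_4$, the position $s$ stays in $Z_4$. If the tracer moves, $R$ also stays in $Z_4$ and changes by $d$. Hence $\mathcal E_1=\mathcal E_4=0$ and $b_{A^*}\le C(1+x_2)$. Together, the two estimates give $b_{A^*}\le C(1+\Lambda)$.

*(iii) The divacancy constant.* Keep only the $x_1$ jumps, and identify states joined by a solute jump. The solute–vacancy pair then moves as a tightly bound divacancy. Its tracer correlation factor $f_{2v}$ is given by

$$\kappa\equiv4f_{2v}=\inf_\chi\,[|d+\nabla\chi|^2]_1,\qquad\chi(r,s)=\chi(r-s,-s),\quad s\in Z,\tag{20}$$

where $\chi$ is square summable. The tracer and an adjacent solute can pivot about each other in turn. This produces a closed loop of states with nonzero tracer displacement, so $\kappa>0$.

Take $12\chi=\{\phi(r)+\phi(R)\}/\alpha_1+\psi_3$. On tracer jumps $d+\nabla\chi=-e/2$, and (13) and Table I give

$$\kappa\le1+\frac1{288}\Big\{\frac{8f_0(1-f_0)}{\alpha_1^2}-8+\frac{2m_0}{\alpha_1}+104\Big\}<2.002.\tag{21}$$

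Now let $\chi$ be nearly optimal in (20), and take $\psi=\chi-\phi$ for $s\in Z$ and $\psi=0$ elsewhere. Then $\mathcal E_2=0$, so for every $\varepsilon>0$

$$f_0b_{A^*}\le(\kappa+\varepsilon)x_1+C_\varepsilon(1+x_4).\tag{22}$$

*(iv) A current on $x_1$ and $x_2$ jumps.* Let $j$ be a square-summable current on jumps of types 1, 2 and 4, with $[j\cdot d]=1$. Then $[j\cdot(g+\nabla\psi)]=1$ for test functions, and the Cauchy inequality gives

$$\sum_ix_i\mathcal E_i\ge\Big(\sum_i[|j|^2]_i/x_i\Big)^{-1}.\tag{23}$$

On $x_1$ jumps let $j'$ be the optimal field of (20) divided by $\kappa$. Then $[j'\cdot d]=1$ and $[|j'|^2]_1=1/\kappa$. The outflows from the two orientations of the pair are opposite, so a flow through the solute jump makes $j'$ a current. We claim that $[|j'|^2]_2\le1/\kappa$.

Each $x_1$ jump lies in one tetrahedron of the lattice, and each pair lies in two. The flow through a solute jump is thus a sum $i_1+i_2$ over two tetrahedra, and its square is at most $2i_1^2+2i_2^2$.

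In one tetrahedron, let the pair occupy sites $a,b$ and the other two atoms sites $t,t'$. The $x_1$ flows are differences of a potential $U(t,t')$. Taking half the difference of the two outflows gives

$$i=\tfrac12\{U(a,t')+U(t,a)-U(b,t')-U(t,b)\}.$$

If neither atom is the tracer, $U$ is symmetric and every term is counted twice. It suffices to show that $2\sum i^2$ over the 12 states does not exceed $\sum(\nabla U)^2$ over the 24 jumps.

Both forms are invariant under permutations of the sites and under interchange of the two atoms. They are therefore diagonal on the five inequivalent irreducible subspaces below, where $\sum_tv_t=0$. Substitution gives their values relative to $\sum U^2$:

| $U$ | constant | $v_t+v_{t'}$ | $v_t-v_{t'}$ | symmetric, zero row sums | antisymmetric, zero row sums |
|---|---|---|---|---|---|
| $2\sum i^2$ | 0 | 4 | 0 | 0 | 4 |
| $\sum(\nabla U)^2$ | 0 | 4 | 2 | 6 | 6 |

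This proves the claim.

*(v) A current on $x_4$ and $x_2$ jumps.* Count positions from the solute, with the tracer at $R$ and the vacancy at $V$. On each tracer or solute jump that takes $R$ between the first and third shells, let the flow equal the displacement of the jumping atom. We close these flows inside each sector along $x_4$ bonds. The cost of a flow means its sum of squares.

In the sector $R=(1,1,0)$ there are four such solute jumps, of total cost 8, and four such tracer jumps, also of cost 8. The latter start at $V=(2,1,\pm1)$ and $(1,2,\pm1)$. Feed each of them from the first-shell site $V-R$, at a further total cost 8. Each of the eight first-shell sites with $V_z=\pm1$ must now receive the flow $V$.

- The $x$ and $y$ components are supplied within each square $V_z=\pm1$, through $(0,0,\pm2)$ and the four third-shell sites bridging its sides. The cost is 2 per square.
- The $z$ component is carried between sites that are mirror images in the plane $z=0$. Two of these pairs are joined by paths of lengths 2 and 4, such as those through $(2,0,0)$ and $(1,-1,0)$. The other two pairs are joined by paths of lengths 2, 4 and 4. The paths share no bonds, and the cost is $2\cdot\frac43+2\cdot1=\frac{14}3$.

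In the sector $R=(2,1,1)$, the sites $V=(1,1,0)$ and $(1,0,1)$ lose $2V-R=\pm(0,1,-1)$. Join them by the path of length 2 through $(2,0,0)$ and the path of length 4 through $(0,1,1)$. The cost is $8/3$, and there are two such sectors for each first-shell sector.

Altogether $[j\cdot d]=8$, $[|j|^2]_2=8$ and $[|j|^2]_4=16+4+\frac{14}3+\frac{16}3=30$. By (21), the normalized current $j''=j/8$ satisfies

$$[|j''|^2]_4=\tfrac{15}{32}<1/\kappa,\qquad[|j''|^2]_2=\tfrac18<1/\kappa.\tag{24}$$

Finally, use $j=(x_1j'+x_4j'')/(x_1+x_4)$ in (23). By convexity $[|j|^2]_2\le1/\kappa$, so $\sum x_i\mathcal E_i\ge\kappa\Lambda$. With (18), (19) and step (ii), we obtain for all frequencies

$$\boxed{\;b_0+\frac{4f_{2v}}{f_0}\Lambda\le b_{A^*},\qquad 4f_{2v}R_D-C\le b_{A^*}\le C(1+R_D)\;}\tag{25}$$

Neither $b_0$ nor the slope $4f_{2v}$ can be increased. The constant $b_0$ is approached as all $x_i\to0$. By (22), $b_{A^*}/R_D\to4f_{2v}$ when $x_2/x_1\to\infty$ and $x_1/(1+x_4)\to\infty$. Published simulations give $f_{2v}\approx0.458$ [17]; this value is not used in the proofs.

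### C. Discussion of previous calculations

*Binding term.* The vacancy–solute interaction cancels between the Boltzmann weight and the activation energy in (2). At given $x_i$ and $y_1$ it therefore affects neither tracer coefficient. The term $b_{vB}$ of Ref. [1] arises if the total vacancy fraction $c_v$ is held fixed. In equilibrium $c_v=c_v^0(1-b_{vB}c)$, which cancels it, in agreement with the traditional treatments [2,3,5].

*Constant term.* For a solute identical to the host, (16) gives $b_{A^*}=0$. This agrees with (1) and excludes the term $-2/9$ of Ref. [1].

*Accuracy of pair fields.* Equation (1) is (17) with the nearest-neighbor values $\hat\rho=0$, $f_0=9/11$ and $(p_1,p_2,p_4)=(392,18,1372)/99$. It fails in three limits.

- For $x_1\to\infty$ at fixed $x_2$ and $x_4$, it grows as $68x_1/99$, and even (17) grows as $0.81x_1$. The exact factor stays bounded.
- For tightly bound pairs with $x_2\gg x_1\gg1+x_4$, it gives $3.27x_1$. The exact slope $4f_{2v}/f_0$ is below 2.57 by (21), and is about 2.34.
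- For a blocking solute, $x_i\to0$, it gives $-18$, whereas (16) gives $b_0<-23.8$.

*Miller's criterion.* From the Howard–Manning calculation [3], Miller [18] inferred that the vacancy mechanism requires $b_{A^*}\gtrsim-18+1.94R_D$. Equation (25) is the exact form of this criterion. The constant $-18$ is violated by blocking solutes, and the optimal slope is $4f_{2v}\approx1.83$.

## V. ENHANCEMENT OF TRACER SOLUTE DIFFUSION

### A. Upper bound in closed form

Let $\tilde k$ equal $y_1$, $x_4$ and 1 on $\Delta$-sites, $u$-sites and remote sites. The weights are $x_2\tilde k(s)$ for tracer jumps, $x_2\tilde k(r)$ for solute jumps, and $k^0(r)k^0(s)e^{-\beta v^{BB}(R)}$ for host jumps. Put

$$K_y=2y_1+\sigma,\qquad\nu_x=4x_1+14x_4-18,\qquad\nu_y=4y_1+14x_4-18.$$

Equation (10) and its derivative with respect to $x_4$ give

$$\sum_\Delta|g|^2=8\alpha^2,\qquad\sum_u|g|^2=4\sigma'\alpha^2,\qquad\sum_{r\ne e}k^0|g|^2=4K_x\alpha^2,$$

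where $\sigma'=d\sigma/dx_4$. Adding the three kinds of jumps and using $E_0=K_x\alpha$, we find

$$\frac{\mathcal F(0)}{E_0}=f_B\nu_y+(1-f_B)\Big\{\nu_x-1+\frac{x_2K_y-2x_1\delta_1-\sigma'x_4\delta_4}{K_x}\Big\}+b_{\rm int}.\tag{26}$$

Here $b_{\rm int}=[f^{BB}(R)\,k^0(r)k^0(s)|g|^2]_{\rm host}/E_0$. It vanishes for $v^{BB}=0$ and is $O(1-f_B)$ in general.

For a pair field, use (12) and its analogue $\sum\tilde k\,g\cdot\gamma=4K_y\alpha\eta$. Then

$$\frac{\mathcal F(h)-\mathcal F(0)}{x_2}=\sum_{s\ne e}\{\tilde k|\gamma|^2-f_B(\tilde k-1)\,e\cdot\gamma\}+4\eta(f_B-\alpha K_y).$$

By (10) with $t=f_B\delta_4/2$ and $\rho=\rho(x_4)$, minimization over the outer values turns this into

$$4K_y\eta^2+4q\eta-\frac{\rho f_B^2\delta_4^2}{x_4},\qquad q=f_B(3x_4-2y_1-\rho\delta_4)-\alpha K_y .$$

Minimizing over $\eta$, we obtain for all parameters

$$b_{B^*}\le b_{BB}+\frac{\mathcal F(0)}{E_0}-\frac{q^2}{f_BK_y}-\frac{f_B\rho\,\delta_4^2}{x_4}.\tag{27}$$

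For $F\equiv1$ and $v^{BB}=b_{vB}=0$, the right-hand side reduces to the formula of Ref. [1].

### B. Slow and fast solutes

Fix $x_1$, $x_4$, $y_1$ and $v^{BB}$, and let $x_2\to0$. For the optimal pair field $h$, put $J=(k-k^0)g+k\nabla h$. Then $[|J|^2]=O(x_2^2)$, because $\alpha$ and the weights of tracer and solute jumps are $O(x_2)$.

Adding any $\psi=h'+\chi$ changes $\mathcal F$ by $2[J\cdot\nabla\psi]+[k|\nabla\psi|^2]$. The optimality of $h$ gives $[J\cdot\nabla h']=0$. By (7), the rest of the linear term is at most $Cx_2[|\nabla\psi|^2]_{\rm host}^{1/2}$ in magnitude. The host weights do not depend on $x_2$, so $\mathcal F$ can decrease only by $O(x_2^2)$.

Since $E_0\sim x_2$, the bound (27) is exact up to $O(x_2)$:

$$\boxed{\;b_{B^*}=b_{BB}+4y_1+14x_4-18-\frac{(3x_4-2y_1-\rho\delta_4)^2}{2y_1+7Fx_4}-\frac{\rho\,\delta_4^2}{x_4}+O(x_2)\;}\tag{28}$$

For $x_4=y_1=1$ and $v^{BB}=0$ this gives $-(1-f_0)/2f_0$, the known low-density slope of the lattice-gas correlation factor [19]. The term $b_{BB}$ enters once. Reference [1] has it twice in this limit, because it multiplies the tracer coefficient by the thermodynamic factor.

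For $x_2\to\infty$ the right-hand side of (27) grows as $x_2K_y/2K_x$, and the formula of Ref. [1] also grows linearly. The exact factor does not.

To see this, note that tracer and solute jumps alone connect the states into single bonds, chains of two bonds, and hexagons. In a hexagon the three particles circle a triangle. Choose $\nabla\psi=0$ on tracer jumps and $\nabla\psi=-g$ on solute jumps. This is possible in a hexagon because the three values $g=\alpha e$ sum to zero. Taking $\psi=0$ at one state of each cluster gives $\sum|\psi|^2\le C\sum_{r\ne e}|g|^2$, which is bounded.

In (5), a solute jump now contributes $k^0|g|^2$, the tracer jumps contribute $O(x_2f_B^2)$, and the host jumps contribute a bounded amount. Since $E_0\to K_x/2$, the factor $b_{B^*}$ is bounded above. Equation (8) with $j=0$ shows that it is also bounded below. Three-body fields are therefore essential when $f_B\ll1$.

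## VI. ESTIMATES FOR REAL ALLOYS

Table II evaluates (1), (17) and (16) for the parameters and measured factors collected in Ref. [1]. The function $F$ is taken from [15]; it does not enter $b_+$.

**TABLE II.** Tracer solvent enhancement factors. The exact value for the model does not exceed $b_+$.

| Alloy | $T$, K | $x_1$ | $x_2$ | $x_4$ | $b_N$ | $b_{\rm pair}$ | $b_+$ | Measured |
|---|---|---|---|---|---|---|---|---|
| CuZn | 1168 | 2.2 | 5.9 | 1.25 | 8.0 | 7.8 | 7.7 | 7.3 |
| CuCd | 1076 | 5.1 | 36 | 2.5 | 36.4 | 34.8 | 33.2 | 35 |
| CuIn | 1089 | 4.2 | 134 | 3.0 | 41.0 | 39.3 | 37.0 | 43 |
| CuSn | 1089 | 6.6 | 73 | 3.4 | 54.9 | 52.4 | 49.2 | 48 |
| CuSn | 1014 | 9.6 | 89 | 3.2 | 61.7 | 58.8 | 55.1 | 40 |
| AgZn | 1153 | 3.1 | 5.3 | 1.8 | 19.3 | 18.3 | 18.0 | 12.7 |

In every row $b_{A^*}\le b_+<b_{\rm pair}<b_N$. Hence $b_+$ is closer to the exact value than Eq. (1), and closer than any variational calculation with pair fields.

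For CuSn at 1089 K, Ref. [1] attributes a discrepancy of 6.7 with experiment to vacancy binding. At least 5.5 of it is an error of the approximation. For CuCd and CuIn the measured factor exceeds $b_+$, so the central values of these data are not mutually consistent within the model.

For these strongly perturbing solutes, the explicit lower bound in (16) lies well below $b_+$. A narrow enclosure requires larger trial spaces in (5) and (8), which we have not evaluated.

## VII. CONCLUSIONS

Both tracer enhancement factors of the five-frequency model are given exactly by a three-body minimum problem and its dual. For $v^{BB}=0$, the remainder of the concentration expansion is of order $c^2$ uniformly in the crystal size.

We have not found a closed form valid at all frequencies. We have obtained exact values for weakly perturbing solutes and tightly bound pairs in the case of $b_{A^*}$, and for slow solutes in the case of $b_{B^*}$. The solvent factor also obeys the closed-form bounds (16) and the sharp inequality (25). Pair fields of any range overestimate both factors without limit at large frequency ratios. With equilibrium vacancies, the enhancement factors give no separate information on the vacancy–solute binding energy.
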